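\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BN}{\mathbb N}
\newcommand{\F}{\mathrm F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
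\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Extending generalized semi-invariant distributions]
{Obstructions to extending generalized semi-invariant distributions on $p$-adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the two extension theorems of Hong and Sun for generalized
semi-invariant distributions on $p$-adic varieties. First, we determine exactly
which homogeneous boundaries can obstruct an extension, and for which groups
there is never an obstruction. Second, we show that extension from an open orbit
can fail only because of a logarithmic pole common to all semi-invariant volume
forms. No condition on the character, no semi-invariant equation of the
boundary, and no condition on singularities is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a non-archimedean local field of characteristic zero. Varieties
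(reduced, separated and of finite type), algebraic groups and their morphisms are
defined over $\F$. They are written $\sX,\sG,\dots$, and their sets of
$\F$-points are written $X,G,\dots$. The identity component of an algebraic group
$\sH$ is $\sH_0$. Throughout, $\sG$ is a linear algebraic group, possibly
disconnected, in which $G$ is Zariski dense (this loses nothing, see Remark (a)
below), and $\chi:G\to\C^\times$ is a locally constant character.

For a $\sG$-variety $\sX$, let $\CS(X)$ be the space of locally constant
compactly supported complex functions on $X$. The group $G$ acts on
$\Hom_\C(\CS(X),\chi)$ by $(g.\eta)(\phi)=\chi(g)\eta(g^{-1}.\phi)$.

\begin{dfn}[\cite{HS}]
Let $k\in\BN=\{0,1,2,\dots\}$. A distribution $\eta\in\Hom_\C(\CS(X),\chi)$ is
\emph{generalized $\chi$-invariant of order $\le k$} if it is annihilated by all
products $(g_0-1)\cdots(g_k-1)$ with $g_i\in G$. When $k=0$ it is called
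\emph{$\chi$-invariant}.
\end{dfn}

Let $\sU\subset\sX$ be a $\sG$-stable open subvariety. We say that $(\sX,\sU)$
has the \emph{$\chi$-extension property} if each generalized $\chi$-invariant
distribution on $U$ is the restriction of one on $X$.

For $x\in X$ with stabilizer $\sH$, put
\[
  \theta_x:=\chi|_H\cdot\abs{\Delta_x}^{-1},
\]
where $\Delta_x$ is the determinant of the action of $\sH$ on
$\mathrm{Lie}(\sG)/\mathrm{Lie}(\sH)$. The orbit $G.x$ carries a non-zero
$\chi$-invariant distribution exactly when $\theta_x=1$, and then $x$ is called
\emph{$\chi$-admissible}. It is called \emph{weakly $\chi$-admissible} if
$\theta_x$ is trivial on $H_0$. Hong and Sun \cite[Theorems 1.4 and 1.5]{HS}
proved the $\chi$-extension property in two situations:
\begin{itemize}
\item[(A)] No point of $X\setminus U$ is weakly $\chi$-admissible. The extension
is then unique and has the same order.
\item[(B)] $\sU$ is an open orbit; $\chi$ is trivial on the unipotent radical;
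and there is a semi-invariant regular function $f$ on $\sX$ whose non-vanishing
locus $\sX_f$ has Gorenstein rational singularities and contains $\sU$ with
complement of codimension $\ge2$.
\end{itemize}
The $p$-adic results of Gourevitch, Sahi and Sayag \cite{GSS} rest on (B), and
inherit its restriction concerning the unipotent radical.

Many weakly admissible orbits cause no obstruction, for instance the origin in
Tate's example of $\F^\times$ acting on $\F$. The next definition singles out
those which can. Homomorphisms into $\C$ are always taken to be locally constant.

\begin{dfn}
Let $x\in X$ have stabilizer $\sH$. The finite group $H/H_0$ acts by conjugation
on the finite dimensional space
\[
  \fn_x:=\coker\bigl(\Hom(G,\C)\to\Hom(H_0,\C)\bigr).
\]
We call $x$ \emph{$\chi$-critical} if it is weakly $\chi$-admissible and the
character $\theta_x$ occurs in $\fn_x$.
\end{dfn}

This depends only on the $G$-orbit of $x$. Our first main result is the
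following.

\begin{thm}\label{main1}
{\rm(a)} Let $\sU$ be a $\sG$-stable open subvariety of a $\sG$-variety $\sX$.
If no point of $X\setminus U$ is $\chi$-critical, then $(\sX,\sU)$ has the
$\chi$-extension property. More precisely, a distribution of order $\le k$ has an
extension of order $\le k+d$. Here $d-1$ is the dimension of the Zariski closure
of the set of weakly $\chi$-admissible points of $X\setminus U$, and $d=0$ if
this set is empty.

{\rm(b)} Conversely, let $\sZ$ be a homogeneous $\sG$-variety with a
$\chi$-critical point. Then $\sZ$ is the zero section of an equivariant vector
bundle $\sX$ such that some $\chi$-invariant distribution on $X\setminus Z$ has
no generalized $\chi$-invariant extension to $X$.
\end{thm}

The case $d=0$ is situation (A). Write $G^1$ for the common kernel of all
homomorphisms $G\to\C$. Theorem \ref{main1} settles for which groups extension is
always possible.

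\begin{cor}\label{groups}
All pairs $(\sX,\sU)$ have the $\chi$-extension property for all $\chi$ if and
only if every element of $G^1$ lies in a compact subgroup. This holds if $\sG$ is
connected and its Levi factor has anisotropic derived group. In particular it
holds for connected solvable groups and for minimal parabolic subgroups.
\end{cor}

For such a group, any $\sG$-variety with a $\chi$-admissible point therefore
carries a non-zero $\chi$-invariant distribution: extend from the orbit to its
closure, and apply operators $g-1$ as long as the result is non-zero. This is a
$p$-adic form of \cite[Theorem A]{GSS} which needs neither smoothness,
quasi-projectivity, nor a condition on $\chi$.

Now let $\sU$ be a dense open orbit in $\sX$. For $m\in\BN$, a
\emph{semi-invariant $m$-volume form} is a non-zero section of
$(\wedge^{\rm top}\Omega_\sU)^{\otimes m}$ on which $\sG$ acts by an algebraic
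character. For $m=0$ this is a semi-invariant function on $\sU$. An
\emph{equivariant log resolution} is a proper $\sG$-morphism $\pi:\sY\to\sX$ from
a smooth variety which is an isomorphism over $\sU$, such that
$\sU=\pi^{-1}(\sU)$ is the complement of a simple normal crossings divisor.

\begin{dfn}
A \emph{resonant divisor over $\sX$} is an irreducible component $\sE$ of
$\sY\setminus\sU$, for some equivariant log resolution $\pi:\sY\to\sX$, such that
\[
 \ord_\sE(\omega)=-m\quad\text{for all $m\in\BN$ and all semi-invariant
 $m$-volume forms $\omega$.}
\]
Its \emph{center} is the closed subvariety $\pi(\sE)$ of $\sX$.
\end{dfn}

Our second main result says that a critical orbit can obstruct extension from an
open orbit only through such a divisor.

\begin{thm}\label{main2}
Let $\sX$ be a $\sG$-variety with a dense open orbit $\sU$, and let $\chi$ be any
character of $G$. Suppose that for each resonant divisor over $\sX$, either the
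divisor or its center has no $\chi$-critical $\F$-point. Then $(\sX,\sU)$ has the
$\chi$-extension property. If no resonant divisor has an $\F$-point, then a
distribution of order $\le k$ has an extension of order $\le k+\dim\sX$.
\end{thm}

Here is a special case phrased in the terms of (B).

\begin{cor}\label{klt}
Let $\sX$, $\sU$ and $\chi$ be as in the first sentence of Theorem \ref{main2}.
Suppose that each $\chi$-critical point of $X\setminus U$ has a $\sG$-stable open
neighborhood $\sX'$ with a non-zero semi-invariant regular function $f$, such
that $\sX'_f$ has log terminal singularities and $\sX'_f\setminus\sU$ has
codimension $\ge2$ in it. Then $(\sX,\sU)$ has the $\chi$-extension property.
\end{cor}

Gorenstein rational singularities are canonical \cite[Corollary 5.24]{KM}, hence
log terminal. So Corollary \ref{klt} contains (B). It also removes the condition
on $\chi$, and requires $f$ only near the critical points.

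\begin{remarks}
(a) If $G$ is not Zariski dense, replace $\sG$ by the closure of $G$. This
changes neither the distributions nor the critical points. In situation (B), $U$
is then covered by finitely many orbits of the smaller group, each open and
closed in $\sU$, and Corollary \ref{klt} applies to the closure of each.

(b) Both bounds on the order are attained. Let $G=U=(\F^\times)^n$, $X=\F^n$ and
$\chi=1$, so that $d=\dim\sX=n$. Let $\mathrm R$ be the ring of integers and let
$g_i$ multiply the $i$-th coordinate by a uniformizer. Then
$\prod_{i=1}^n(1-g_i).1_{\mathrm R^n}=1_{(\mathrm R^\times)^n}$, so the Haar
measure of $U$ has no extension of order $\le n-1$.

(c) For an individual pair $(\sX,\sU)$ our conditions are sufficient, and we do
not claim that they are necessary. The converse statements are Theorem
\ref{main1}(b), Corollary \ref{groups} and Theorem \ref{affine}.
\end{remarks}

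The proof of Theorem \ref{main1} uses the homological framework of \cite{HS}.
There, as in the construction of periods in \cite{BD,CM}, the extension groups of
the boundary are made to vanish. In our setting they need not vanish, and we show
instead that each class dies when the order is raised by one. The proof of
Theorem \ref{main2} replaces convergent integrals by principal value integrals,
which are due to Langlands \cite{La}. Sakellaridis used resolution of
singularities to continue integrals over Borel orbits \cite[Section 4.5]{Sa1},
and regularized automorphic integrals invariantly in the absence of ``critical
exponents'' \cite[Section 5.6]{Sa2}; non-resonance is a condition of the same
kind. Boundary integrals with an additive character are studied in \cite{CT}, and
equivariant resolutions are applied to an extension problem on real flag
varieties in \cite{Xi}.

Section \ref{sec2} describes generalized homomorphisms by polynomials on a
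lattice. Theorem \ref{main1} and Corollary \ref{groups} are proved in Section
\ref{sec3}. Section \ref{sec4} puts a semi-invariant measure in monomial form on
an equivariant resolution, and Section \ref{sec5} deduces Theorem \ref{main2} and
Corollary \ref{klt}. Section \ref{sec6} illustrates the results with the spaces
$\sG/\sH$, for $\sG$ semisimple and $\sH$ reductive, both connected. Situation
(B) never occurs for their non-trivial embeddings. We show that invariant
distributions extend to all embeddings if and only if
$(\mathrm N_\sG(\sH)/\sH)(\F)$ is compact.

\section{Generalized homomorphisms and polynomials}\label{sec2}

\subsection{The lattice $\Lambda$}
Write $\val$ and $\abs{\,\cdot\,}=q^{-\val}$ for the normalized valuation and
absolute value of $\F$, and $\varpi$ for a uniformizer. For a linear algebraic
group $\sH$, let $\mathrm X^*(\sH)$ be its group of algebraic characters, and let
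$H^c$ be the open subgroup of $H$ generated by the compact subgroups. We use two
standard facts.
\begin{itemize}
\item If $\sZ$ is $\sH$-homogeneous, then $Z$ is a finite union of open
$H$-orbits \cite[Sections 3.1 and 6.4]{PR}. Hence a surjection of linear
algebraic groups has an image of finite index on $\F$-points.
\item If $\sH$ is connected, then $H/H^c$ is a lattice of the same rank as
$\mathrm X^*(\sH)$ \cite[Proposition 2.1]{HS}.
\end{itemize}
A homomorphism into $\C$ kills all compact subgroups. Thus $\Lambda:=G/G^1$ is
the largest torsion-free abelian quotient of the finitely generated group
$G/G_0^c$, and it is a lattice.

\begin{lem}\label{char}
{\rm(a)} Let $\sH$ be any linear algebraic group and $\nu\in\mathrm X^*(\sH)$. If
$\val\circ\nu$ vanishes on $H$, then $\nu$ has finite order.

{\rm(b)} The map $\nu\mapsto\val\circ\nu$ induces an isomorphism
$\mathrm X^*(\sG)\otimes\Q\cong\Hom(\Lambda,\Q)$.

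{\rm(c)} For an algebraic subgroup $\sH\subset\sG$, the homomorphisms $G\to\C$
which vanish on $H$ are spanned by the $\val\circ\nu$, with
$\nu\in\mathrm X^*(\sG)$ trivial on $\sH$.
\end{lem}
\begin{proof}
If $\nu$ is non-trivial on $\sH_0$, then $\nu(H_0)$ has finite index in
$\F^\times$. This gives (a) and the injectivity in (b). For connected groups (b)
follows by comparing ranks. In general, let $\lambda\in\Hom(\Lambda,\Q)$. After
scaling, $\lambda|_{G_0}=\val\circ\nu_0$ with $\nu_0\in\mathrm X^*(\sG_0)$. Let
$\nu$ be the determinant of the representation of $\sG$ induced from $\nu_0$. As
$G$ is dense, $\nu|_{\sG_0}$ is a product of $[G:G_0]$ conjugates of $\nu_0$
under $G$. Hence $\val\circ\nu=[G:G_0]\lambda$ on $G_0$, and so on $G$. This
proves (b). Part (c) follows from (a) and (b).
\end{proof}

Let $x$ be a point with stabilizer $\sH$. The kernel of $H_0/H_0^c\to\Lambda$ is
$(H_0\cap G^1)/H_0^c$, so restriction gives an $H$-equivariant isomorphism
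\begin{equation}\label{nx}
  \fn_x\cong\Hom\bigl((H_0\cap G^1)/H_0^c,\C\bigr).
\end{equation}
This representation of $H/H_0$ is defined over $\Q$. Hence a character occurs in
it if and only if its inverse does.

\subsection{Generalized homomorphisms}
Let $\CP_k$ be the space of complex polynomial functions of degree $\le k$ on
$\Lambda$. We view them also as functions on $G$, and let $G$ act by right
translation. For a smooth representation $V$ of $G$, let $\Hom_{G,k}(V,\chi)$ be
the subspace of $\Hom_\C(V,\chi)$ killed by all products $(g_0-1)\cdots(g_k-1)$.

\begin{lem}\label{poly}
Evaluation at $0\in\Lambda$ gives an isomorphism
\[
  \Hom_G(V,\chi\otimes\CP_k)\cong\Hom_{G,k}(V,\chi).
\]
\end{lem}
\begin{proof}
A function on $\Lambda$ lies in $\CP_k$ exactly when its $(k+1)$-fold differences
vanish, so the map is well defined. Its inverse must send $\eta$ to
$v\mapsto p_v$, where $p_v(g)=\chi(g)^{-1}\eta(g.v)=(g^{-1}.\eta)(v)$. We have to
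check that $p_v\in\CP_k$.

Under right translation the functions $p_v$ form a smooth representation which is
killed by all products $(g_0-1)\cdots(g_k-1)$. Compact subgroups act on it both
semisimply and unipotently, hence trivially. So $G_0$ acts by commuting
operators. A unipotent operator $u$ equals $\exp(e^{-1}\log u^e)$, a polynomial
in $u^e$, for each $e\ge1$. It follows that the image of $G$ is abelian and
torsion-free. Thus $G$ acts through $\Lambda$, and $p_v\in\CP_k$.
\end{proof}

Consequently the generalized extension groups of \cite{HS} are
\[
  \Ext^i_{G,k}(V,\chi)=\Ext^i_G(V,\chi\otimes\CP_k),
\]
computed in the category of smooth representations. The inclusion
$\CP_k\subset\CP_{k+1}$ induces the \emph{transition map}
$\Ext^1_{G,k}(V,\chi)\to\Ext^1_{G,k+1}(V,\chi)$.

\subsection{Shapiro's lemma}
Let $x$ have stabilizer $\sH$, let $V_0$ be a smooth representation of $H$, and
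let $\ind$ denote unnormalized compact induction. By
\cite[Lemma 4.1 and Proposition 4.4]{HS}, there are isomorphisms
\begin{equation}\label{shapiro}
 \Ext^i_G(\ind_H^GV_0,\chi\otimes\CP_k)\cong\Ext^i_H(V_0,\theta_x\otimes\CP_k),
\end{equation}
natural in $V_0$ and compatible with the inclusions $\CP_k\subset\CP_{k+1}$.

\section{Automatic extensions across non-critical orbits}\label{sec3}

\subsection{The case of one orbit}

\begin{prp}\label{oneorbit}
If $x$ is not $\chi$-critical, then the transition map of $\CS(G.x)$ is zero for
every $k\in\BN$.
\end{prp}

We need a discrete Poincar\'e lemma.

\begin{lem}\label{poincare}
Let $L$ be a subgroup of $\Lambda$. Every $1$-cocycle $c:L\to\CP_k$ is the
coboundary of an element of $\CP_{k+1}$.
\end{lem}
\begin{proof}
Complete a basis $e_1,\dots,e_r$ of $L$ to a basis of $\Lambda\otimes\Q$, with
coordinates $t_1,t_2,\dots$. Suppose that $c(e_i)=0$ for all $i<j$. For such $i$
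we have $(e_i-1).c(e_j)=(e_j-1).c(e_i)=0$, so $c(e_j)$ does not involve
$t_1,\dots,t_{j-1}$. Summation in $t_j$ gives $p\in\CP_{k+1}$, not involving
these variables, with $(e_j-1).p=c(e_j)$. Subtracting the coboundary of $p$
leaves a cocycle which still has values in $\CP_k$, and which vanishes at
$e_1,\dots,e_j$. Now use induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneorbit}]
If $x$ is not weakly $\chi$-admissible, then $\Ext^1_{G,k}(\CS(G.x),\chi)=0$ by
\cite[Theorem 4.6]{HS}. So assume that $\theta_x$ is trivial on $H_0$, where
$\sH$ is the stabilizer of $x$. By \eqref{shapiro}, a class is represented by a
locally constant cocycle $c:H\to\theta_x\otimes\CP_k$.

The normal subgroup $H':=H_0\cap G^1$ acts trivially on the coefficients. Hence
$c|_{H'}$ is a homomorphism, it kills $H_0^c$, and
\[
  c(hah^{-1})=\theta_x(h)\,h.c(a),\qquad h\in H,\ a\in H',
\]
where the dot is the action on $\CP_k$. Since $H_0/H_0^c$ is abelian, $c(a)$ is
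fixed by $H_0$. Then it is fixed by $H$, because $H$ acts unipotently on $\CP_k$
and $H/H_0$ is finite. So $c(hah^{-1})=\theta_x(h)c(a)$. By \eqref{nx}, each
coordinate of $c|_{H'}$ is therefore a $\theta_x^{-1}$-eigenvector in $\fn_x$. As
$x$ is not critical, $c|_{H'}=0$.

Thus $c|_{H_0}$ comes from a cocycle on $H_0/H'\subset\Lambda$. By Lemma
\ref{poincare} it is a coboundary in $\theta_x\otimes\CP_{k+1}$. Restriction to a
subgroup of finite index is injective on cohomology with complex coefficients, so
$c$ itself is a coboundary in $\theta_x\otimes\CP_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}(a)}
The next lemma is the localization principle \cite[Theorem 3.2]{HS}, applied to a
map instead of a group.

\begin{lem}\label{local}
Let $\sZ$ be a $\sG$-variety with no $\chi$-critical point. Suppose that there is
an invariant morphism $\sZ\to\mathsf B$ whose non-empty fibers over $\F$-points
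are homogeneous. Then the transition maps of $\CS(Z)$ are zero.
\end{lem}
\begin{proof}
Let $Q_\bullet$ be a projective resolution of the trivial representation of $G$.
For any smooth $V$, the complex $Q_\bullet\otimes V$ is a projective resolution
of $V$ \cite[Lemma 2.8]{HS}. So $\Ext^1_{G,k}(V,\chi)$ is the dual of the first
homology $M_k(V)$ of the complex of coinvariants
\[
  \bigl(Q_\bullet\otimes V\otimes(\chi\otimes\CP_k)^*\bigr)_G,
\]
and the transition map is dual to the natural map $M_{k+1}(V)\to M_k(V)$.

For $V=\CS(Z)$ this is a complex of non-degenerate $\CS(B)$-modules, that is, of
sheaves on $B$ \cite[Proposition 1.14]{BZ}. The stalk functor
$\otimes_{\CS(B)}\C_b$ at $b\in B$ is exact, commutes with coinvariants, and
sends $\CS(Z)$ to $\CS(Z_b)$, where $Z_b$ is the fiber. Hence the stalk of
$M_{k+1}(\CS(Z))\to M_k(\CS(Z))$ at $b$ is $M_{k+1}(\CS(Z_b))\to M_k(\CS(Z_b))$.
This is zero by Proposition \ref{oneorbit}, as $Z_b$ is a finite union of open
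orbits. A morphism of sheaves which is zero on stalks is zero.
\end{proof}

Let $\eta$ have order $\le k$ on $U$. Let $\sZ$ be the Zariski closure of the set
of weakly $\chi$-admissible points of $X\setminus U$. It is $\sG$-stable. By (A),
in the form \cite[Theorem 4.10]{HS}, $\eta$ extends to $X\setminus Z$ with order
$\le k$. So we may assume that $\sU=\sX\setminus\sZ$ and that $\sZ$ is non-empty,
of dimension $d-1$.

By Rosenlicht's theorem \cite[Proposition 4.8]{HS}, $\sZ$ has a dense open
$\sG$-stable subvariety $\sZ'$ to which Lemma \ref{local} applies. The subvariety
$\sU'=\sU\cup\sZ'$ is open in $\sX$, and there are exact sequences
\[
 \Hom_{G,k}(\CS(U'),\chi)\to\Hom_{G,k}(\CS(U),\chi)\to\Ext^1_{G,k}(\CS(Z'),\chi),
\]
compatible as $k$ increases. The image of $\eta$ in
$\Ext^1_{G,k+1}(\CS(Z'),\chi)$ is zero, so $\eta$ extends to $U'$ with order
$\le k+1$. The complement of $\sU'$ has smaller dimension than $\sZ$. After at
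most $d$ such steps we reach $X$. \qed

\subsection{Proof of Theorem \ref{main1}(b)}
The following construction generalizes the example of the variety $xy=0$ in the
introduction of \cite{HS}.

\begin{lem}\label{obstruct}
Let $\sZ=\sG/\sH$, and suppose that its base point $x$ is weakly
$\chi$-admissible. Let $\mathsf W$ be an algebraic representation of $\sH$, and
let $w\in W$ be a non-zero vector on which $\sH_0$ acts by a character $\nu$.
Suppose that the homomorphism
\[
  \lambda:H_0\to\C,\qquad
  \lambda(a)=\sum_{h\in H/H_0}\theta_x(h)\val\nu(h^{-1}ah),
\]
has non-zero image in $\fn_x$. Put $\sX=\sG\times^\sH\mathsf W$. Then some
$\chi$-invariant distribution on $X\setminus Z$ has no generalized
$\chi$-invariant extension to $X$.
\end{lem}
\begin{proof}
Let $d^\times t$ be the Haar measure on $\F^\times$ for which $\mathrm R^\times$
has volume $1$. The formula
\[
  \xi(\phi)=\sum_{h\in H/H_0}\theta_x(h)\int_{\F^\times}\phi(t\,h.w)\,d^\times t
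\]
defines an element of $\Hom_H(\CS(W\setminus\{0\}),\theta_x)$. Fix
$\phi_0\in\CS(W)$ with $\phi_0(0)=1$. For $f\in\CS(\F)$ and $b\in\F^\times$ one
has $\int(f(tb)-f(t))\,d^\times t=f(0)\val b$. Therefore
\begin{equation}\label{flux}
  \xi(a.\phi_0-\phi_0)=-\lambda(a),\qquad a\in H_0.
\end{equation}

The part of $X$ over $G.x$ is open and closed, and its space of test functions is
$\ind_H^G\CS(W)$. By \eqref{shapiro} and extension by zero, $\xi$ gives a
$\chi$-invariant distribution on $X\setminus Z$. Suppose that this has an
extension of order $\le k$. By Lemma \ref{poly} and \eqref{shapiro}, $\xi$ then
extends to some $\Xi\in\Hom_H(\CS(W),\theta_x\otimes\CP_k)$. For
$a\in H_0\cap G^1$ we get $\Xi(a.\phi_0)=\Xi(\phi_0)$, so $\lambda(a)=0$ by
\eqref{flux}. In view of \eqref{nx}, this contradicts the hypothesis.
\end{proof}

Now let $x\in Z$ be $\chi$-critical, with stabilizer $\sH$. The operator
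$\sum_{h\in H/H_0}\theta_x(h)h$ is a non-zero multiple of the projection to the
$\theta_x^{-1}$-eigenspace, so it is non-zero on $\fn_x$. The homomorphisms
$\val\circ\nu$, for $\nu\in\mathrm X^*(\sH_0)$, span $\Hom(H_0,\C)$. Hence for
some $\nu$ the image of $\lambda$ in $\fn_x$ is non-zero. Apply Lemma
\ref{obstruct} to the representation of $\sH$ induced from this $\nu$. \qed

\subsection{Proof of Corollary \ref{groups}}
If every element of $G^1$ lies in a compact subgroup, then $H_0\cap G^1=H_0^c$
for every algebraic subgroup $\sH$. By \eqref{nx} there are no critical points,
and Theorem \ref{main1}(a) applies.

Suppose instead that $g\in G^1$ lies in no compact subgroup. Let $\sH$ be the
identity component of the Zariski closure of the group generated by $g$. It is
commutative, so $H^c$ is a union of compact subgroups. A positive power of $g$
then lies in $(H\cap G^1)\setminus H^c$. Hence $\fn_x\ne0$ at the base point $x$
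of $\sG/\sH$. For $\chi=\abs{\det\circ\mathrm{Ad}}$ we have $\theta_x=1$. So $x$
is critical, and Theorem \ref{main1}(b) applies.

Finally, let $\sG=\mathsf L\ltimes\mathsf N$ be a Levi decomposition of a
connected group, with $[\mathsf L,\mathsf L]$ anisotropic. Then
$G^1=L^1\ltimes N$ and $L^1$ is compact. In a faithful representation, all
eigenvalues of an element of $G^1$ therefore have absolute value $1$. By the
Cayley--Hamilton theorem, such an element generates a relatively compact group.
\qed

\section{Semi-invariant measures on algebraic homogeneous spaces}\label{sec4}

In this section $\sH$ is an algebraic subgroup of $\sG$, $x_0$ is the base point
of $\sU=\sG/\sH$, and $O=G.x_0$. Let $\mathcal B$ be the group of algebraic
characters of $\sG$ which are trivial on $\sH$. Viewed as functions on $\sU$,
these are, up to scalars, all the semi-invariant functions. Fix a non-trivial
additive character $\psi$ of $\F$.

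A subset of $\F^n$ is \emph{semialgebraic} if it is a finite Boolean combination
of sets $\{x\mid p(x)\in(\F^\times)^M\}$, where $p$ is a polynomial and
$(\F^\times)^M$ is the group of $M$-th powers. On a variety the notion is defined
through affine charts. By Macintyre's theorem \cite{Ma}, morphisms carry
semialgebraic sets to semialgebraic sets.

\subsection{Characters}
The next lemma extends \cite[Proposition 6.3]{HS} to all characters and to
disconnected groups.

\begin{lem}\label{decomp}
Every character $\kappa$ of $G$ which is trivial on $H$ can be written as
\[
  \kappa=\kappa_{\rm f}\cdot(\psi\circ\ell)\cdot
  \abs{\beta_1}^{s_1}\cdots\abs{\beta_t}^{s_t}.
\]
Here $\beta_j\in\mathcal B$, $s_j\in\C$, $\ell:\sG\to\mathbb G_a$ is an algebraic
homomorphism trivial on $\sH$, and $\kappa_{\rm f}$ is a character of finite
order which is trivial on $H$ and has semialgebraic fibers.
\end{lem}
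\begin{proof}
Take a Levi decomposition $\sG=\mathsf L\ltimes\mathsf N$. The abelianization of
$N$ is the vector space $(\mathsf N/[\mathsf N,\mathsf N])(\F)$. So
$\kappa|_N=\psi\circ\ell$ for a unique algebraic homomorphism
$\ell:\mathsf N\to\mathbb G_a$. By uniqueness $\ell$ is invariant under
conjugation by $G$, hence by $\sG$. Extend it to a homomorphism on $\sG$ which is
trivial on $\mathsf L$. Then $\kappa'=\kappa\cdot(\psi\circ\ell)^{-1}$ is trivial
on $N$.

There is an isogeny
\[
  \iota:(\mathsf S\times\mathsf K\times\mathsf A)\ltimes\mathsf N\to\sG_0,
\]
where $\mathsf S$ is simply connected with isotropic $\F$-simple factors,
$\mathsf K$ is reductive and anisotropic, and $\mathsf A$ is a split torus. The
group $S$ is perfect and $K$ is compact \cite[Section 7.2 and Theorem 3.1]{PR}.
On $\F$-points the image of $\iota$ has finite index in $G$. Its intersection
with $G_0^c$ lies in $\iota((S\times K\times A^c)\ltimes N)$, because
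$\mathrm X^*(\sG_0)\to\mathrm X^*(\mathsf A)$ has finite cokernel. Hence
$\kappa'$ has finite order on $G_0^c$. As $G_0^c[G,G]$ has finite index in $G^1$,
some power of $\kappa'$ is a character of the lattice $\Lambda$. Thus
$\kappa'=\kappa_{\rm f}\,e^{\lambda}$, with $\lambda\in\Hom(G,\C)$ and
$\kappa_{\rm f}$ of finite order.

Let $\mathsf V$ be the unipotent radical of $\sH$. The group $V$ is divisible and
is a union of compact subgroups, so $\kappa_{\rm f}$ and $e^\lambda$ are trivial
on it. Then $\psi\circ\ell$ is trivial on $V$, which forces
$\ell|_{\mathsf V}=0$. A reductive group has no non-trivial homomorphism to
$\mathbb G_a$, so $\ell|_\sH=0$.

It follows that $\lambda(H)\subset2\pi i\Q$. Choose
$\lambda'\in\Hom(\Lambda,2\pi i\Q)$ which agrees with $\lambda$ on $H$, and move
the finite order character $e^{\lambda'}$ into $\kappa_{\rm f}$. Now $\lambda$
and $\kappa_{\rm f}$ are trivial on $H$, and Lemma \ref{char}(c) puts $e^\lambda$
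in the required form.

Finally, let $e$ be the order of $\kappa_{\rm f}$ and let $A'$ be the group of
$e$-th powers in $A$. The kernel of $\kappa_{\rm f}$ contains
$\iota((S\times K'\times A')\ltimes N)$ for some compact open subgroup $K'$ of
$K$. This is a semialgebraic subgroup of finite index in $G$, and each fiber of
$\kappa_{\rm f}$ is a union of its cosets.
\end{proof}

\subsection{Generalized invariant distributions}
For connected $\sG$, and $\chi$ trivial on the unipotent radical, the following
is essentially \cite[Theorem 6.15]{HS}.

\begin{prp}\label{measure}
Suppose that $O$ carries a non-zero generalized $\chi$-invariant distribution.
Then it carries a non-zero $\chi$-invariant measure whose extension by zero to
$U$ is
\begin{equation}\label{mu}
  \mu=\rho\cdot\psi(\ell)\cdot
  \abs{\beta_1}^{s_1}\cdots\abs{\beta_t}^{s_t}\cdot\abs\omega^{1/m}.
\end{equation}
Here $\ell$, $\beta_j$, $s_j$ are as in Lemma \ref{decomp}, $\omega$ is a
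semi-invariant $m$-volume form with $m\ge1$, and $\rho:U\to\C$ is a
$G$-eigenfunction with finitely many values and semialgebraic fibers. The
generalized $\chi$-invariant distributions of order $\le k$ on $O$ are the
measures $p\mu$, where $p$ is a polynomial of degree $\le k$ in the functions
$\val\beta$, $\beta\in\mathcal B$.
\end{prp}
\begin{proof}
By \eqref{shapiro}, $\Hom_{G,k}(\CS(O),\chi)\cong(\theta_{x_0}\otimes\CP_k)^H$.
Since $H$ acts unipotently on $\CP_k$, the hypothesis gives $\theta_{x_0}=1$. So
$\val\circ\Delta_{x_0}$ extends to a real valued homomorphism on $\Lambda$, and
hence to a rational valued one. By Lemma \ref{char}(a) and (b), some power
$\Delta_{x_0}^m$, $m\ge1$, extends to an algebraic character of $\sG$. After
twisting by this character, the homogeneous line bundle
$(\wedge^{\rm top}\Omega_\sU)^{\otimes m}$ is equivariantly trivial. This gives
$\omega$.

The measure $\abs\omega^{1/m}$ is $\chi_1$-invariant for some character $\chi_1$,
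and $\kappa=\chi\chi_1^{-1}$ is trivial on $H$. So $\kappa\abs\omega^{1/m}$ is a
$\chi$-invariant measure on $O$. Apply Lemma \ref{decomp} to $\kappa$. Put
$\rho(g.x_0)=\kappa_{\rm f}(g)$, and $\rho=0$ outside $O$. The fibers of $\rho$
are semialgebraic by Macintyre's theorem, and \eqref{mu} holds.

The map $p\mapsto p\mu$ embeds $\CP_k^H$ in $\Hom_{G,k}(\CS(O),\chi)$. The two
spaces have the same dimension, and Lemma \ref{char}(c) describes $\CP_k^H$.
\end{proof}

\subsection{An adapted resolution}
A resolution on which $\rho$ becomes monomial must be chosen equivariantly, since
other blow-ups may create logarithmic poles. We take the graph of a $\sG$-stable
linear system, as one does to dominate a spherical embedding by a toroidal one.

\begin{prp}\label{resol}
Let $\sX$ be a $\sG$-variety with dense open orbit $\sU$, and let $\rho$, $\ell$
be as in \eqref{mu}. There are an equivariant log resolution $\sY\to\sX$ and an
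integer $M\ge1$ with the following properties.
\begin{itemize}
\item[(a)] The function $\ell$ extends to a morphism $\sY\to\mathbb P^1$.
\item[(b)] Let $y\in Y$, and let $x_1,\dots,x_r$ be local equations of the
components of $\sY\setminus\sU$ through $y$. On the points of $U$ near $y$, the
function $\rho$ depends only on the classes of $x_1,\dots,x_r$ in
$\F^\times/(\F^\times)^M$.
\end{itemize}
\end{prp}
\begin{proof}
Since $\rho$ has semialgebraic fibers, there are a non-empty open subvariety
$\sU_1\subset\sU$, invertible regular functions $p_1,\dots,p_l$ on $\sU_1$, and
$M\ge1$, such that $\rho|_{U_1}$ depends only on the classes of the $p_j$ modulo
$(\F^\times)^M$. Indeed, take the polynomials defining the fibers in an
irreducible affine chart, discard those which vanish identically, and remove the
zeros of the others.

By Chevalley's theorem, embed $\sU$ equivariantly in the projective space of a
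representation of $\sG$. Choose a homogeneous polynomial $h$ which vanishes on
$\sU\setminus\sU_1$ but not on all of $\sU$. Let $\mathsf W$ be the span of its
$\sG$-translates. As $\sU$ is homogeneous, this linear system has no base point
on $\sU$. So evaluation gives an equivariant morphism
$\tau:\sU\to\mathbb P(\mathsf W^*)$. The morphism $\ell:\sU\to\mathbb P^1$ is
also equivariant, if $g$ acts on $\mathbb P^1$ as the translation by $\ell(g)$.

The closure of the graph of $(\tau,\ell)$ in
$\sX\times\mathbb P(\mathsf W^*)\times\mathbb P^1$ is proper over $\sX$, and the
projection is an isomorphism over $\sU$. Let $\sY$ be an equivariant log
resolution of this closure. It exists by functorial resolution and
principalization \cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Ko}. Both
$\tau$ and $\ell$ are morphisms on $\sY$, so (a) holds.

Let $y\in Y$. Since $G$ is dense, there is $g\in G$ with $\tau(y)(g.h)\ne0$. The
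condition $\tau(\cdot)(g.h)\ne0$ defines a Zariski neighborhood $\sY'$ of $y$
with $\sY'\cap\sU\subset g\sU_1$. The functions $g.p_j$ are invertible on
$\sY'\cap\sU$. So each is a Laurent monomial in $x_1,\dots,x_r$ times a unit at
$y$. Since $(\F^\times)^M$ is open, the class of a unit is constant near $y$.
Thus $g.\rho$ has the property in (b). So does $\rho$, which is a scalar multiple
of $g.\rho$.
\end{proof}

\section{Principal values and meromorphic continuations}\label{sec5}

Keep the notation of Propositions \ref{measure} and \ref{resol}, and put
$n=\dim\sU$. Let $\sR$ be the union of the resonant components of
$\sY\setminus\sU$. It is closed and $\sG$-stable. The main step towards Theorem
\ref{main2} is the following.

\begin{prp}\label{pv}
A generalized $\chi$-invariant distribution of order $\le k$ on $U$ which is
supported on $O$ extends to one of order $\le k+n$ on $Y\setminus R$.
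\end{prp}

\subsection{A zeta integral in two variables}
Call a component $\sE$ of $\sY\setminus\sU$ \emph{balanced} if $\ord_\sE$
vanishes on $\mathcal B$. Call $\beta\in\mathcal B$ \emph{generic} if
$\ord_\sE\beta\ne0$ for every component $\sE$ which is not balanced. Fix a
generic $\beta$, and put
\[
  e_\sE(s)=1+\frac{\ord_\sE\omega}{m}+\sum_{j=1}^ts_j\ord_\sE\beta_j
  +s\ord_\sE\beta,\qquad s\in\C.
\]

\begin{lem}\label{exponent}
If $\sE$ is not resonant, then $1-q^{-Me_\sE(s)}$ is not identically zero, and
its zeros are simple.
\end{lem}
\begin{proof}
If $\sE$ is not balanced, then $e_\sE$ is a non-constant affine function. Suppose
that $\sE$ is balanced. Then $e_\sE$ is the real constant $1+\ord_\sE(\omega)/m$.
For any semi-invariant $m'$-volume form $\omega'$, the quotient
$\omega'^{\,m}/\omega^{m'}$ is a semi-invariant function, so
$m\ord_\sE\omega'=m'\ord_\sE\omega$. Hence $e_\sE=0$ would make $\sE$ resonant.
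\end{proof}

Partition $Y$ into compact open sets on each of which the reduced divisor
$\sY\setminus\sU$ has an equation. Let $\|y\|$ be the absolute value of the
chosen equation at $y$. For $\phi\in\CS(Y\setminus R)$, put
\[
  \mathrm Z(\phi;s,z)=\int_U\phi(y)\,\abs{\beta(y)}^s\,\|y\|^z\,d\mu(y).
\]

\begin{lem}\label{zeta}
Each $y\in Y\setminus R$ has a compact open neighborhood $B\subset Y\setminus R$
with the following property. Let $\sE_1,\dots,\sE_r$ be the components of
$\sY\setminus\sU$ through $y$, and let $\phi\in\CS(B)$. Then
$\mathrm Z(\phi;s,z)$ converges absolutely when $\mathrm{Re}(e_{\sE_i}(s)+z)>0$
for all $i$, and
\[
  \mathrm Z(\phi;s,z)\prod_{i=1}^r\bigl(1-q^{-M(e_{\sE_i}(s)+z)}\bigr)
\]
extends to an entire function on $\C^2$.
\end{lem}
\begin{proof}
Choose analytic coordinates $x_1,\dots,x_n$ centered at $y$ such that $x_i=0$
defines $\sE_i$ for $i\le r$. If $\ell(y)=\infty$, then
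$1/\ell=u\,x_1^{d_1}\cdots x_r^{d_r}$, where $u$ is a unit, all $d_i\ge0$ and,
say, $d_1>0$. In that case multiply $x_1$ by an analytic $d_1$-th root of
$u/u(y)$, so that $u$ becomes constant.

On a small polydisc $B$, the finitely many units that occur have constant
absolute value and constant class modulo $(\F^\times)^M$. Therefore
\begin{equation}\label{localint}
  \mathrm Z(\phi;s,z)=c_0c_1^sc_2^z\int_B\phi\,\psi(\ell)\,\rho\,
  \prod_{i=1}^r\abs{x_i}^{e_{\sE_i}(s)+z-1}\,dx_1\cdots dx_n,
\end{equation}
with $c_0\in\C^\times$ and $c_1,c_2>0$. Here $\rho$ depends only on the classes
of $x_1,\dots,x_r$ modulo $(\F^\times)^M$. The convergence follows.

We claim that $\phi\,\psi(\ell)$ may be replaced in \eqref{localint} by an
element of $\CS(B)$ which is independent of $s$ and $z$. If $\ell(y)\ne\infty$,
then $\psi(\ell)$ is constant for small $B$. Suppose that $\ell(y)=\infty$.
Choose $j$ so large that $\phi$ and $\rho$ are invariant under multiplication of
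$x_1$ by $T=1+\varpi^j\mathrm R$, and that $a\mapsto a^{-d_1}$ is an isomorphism
of $T$ onto $1+d_1\varpi^j\mathrm R$. The average of $\psi(ba^{-d_1})$ over
$a\in T$ vanishes once $\abs b$ exceeds a constant $C>0$. So the region
$\abs\ell>C$ contributes nothing to \eqref{localint}. Its complement in $B$ is
compact and open, and $\psi(\ell)$ is locally constant there. This proves the
claim.

Every element of $\CS(B)$ is a finite sum of products of functions of one
variable. Also, $\rho$ is a linear combination of products
$\prod_{i\le r}\epsilon_i(x_i)$, where the $\epsilon_i$ are characters of the
finite group $\F^\times/(\F^\times)^M$. The integral in \eqref{localint} is thus
a linear combination of products of $r$ Tate integrals
\[
  \int_\F\phi_i(x)\epsilon_i(x)\abs x^{w_i-1}\,dx,\qquad w_i=e_{\sE_i}(s)+z .
\]
By summing a geometric series, each of these becomes entire after multiplication
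by $1-q^{-Mw_i}$.
\end{proof}

Every $\phi\in\CS(Y\setminus R)$ is a finite sum of functions supported in such
neighborhoods. So $\mathrm Z(\phi;s,z)$ is meromorphic on $\C^2$. By Lemmas
\ref{exponent} and \ref{zeta} it can be restricted to the line $z=0$, and
\[
  \zeta_s(\phi):=\mathrm Z(\phi;s,0)
\]
is meromorphic in $s$, with a pole of order at most $n$ at $s=0$. Note that at
$z=0$ the original integral need not converge for any $s$.

\subsection{The invariance of the principal value}

\begin{lem}\label{invariance}
For all $g\in G$ and $\phi\in\CS(Y\setminus R)$,
\[
  \zeta_s(g.\phi)=\chi(g)\abs{\beta(g)}^s\zeta_s(\phi).
\]
\end{lem}
\begin{proof}
Since $g$ preserves the divisor $\sY\setminus\sU$, the ratio $\|g.y\|/\|y\|$
extends to a positive locally constant function on $Y$. By linearity we may
assume that it equals a constant $c$ on the support of $\phi$. In the range of
convergence, a change of variables gives
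\[
  \mathrm Z(g.\phi;s,z)=\chi(g)\abs{\beta(g)}^s\,c^z\,\mathrm Z(\phi;s,z).
\]
Continue this identity meromorphically and put $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pv}]
Expand $\zeta_s=\sum_{j\ge-n}\zeta^{(j)}s^j$, where the $\zeta^{(j)}$ are
distributions on $Y\setminus R$. Lemma \ref{invariance} says that
$g.\zeta_s=\abs{\beta(g)}^{-s}\zeta_s$. Hence $(g-1).\zeta^{(j)}$ is a linear
combination of the $\zeta^{(i)}$ with $i<j$, and $\zeta^{(j)}$ is generalized
$\chi$-invariant of order $\le j+n$. On $U$ we have $\zeta_s=\abs\beta^s\mu$, so
\[
  \zeta^{(j)}|_U=\frac{(-\log q)^j}{j!}(\val\beta)^j\mu,\qquad j\ge0.
\]
The generic elements of $\mathcal B$ are those outside finitely many hyperplanes.
They are Zariski dense in $\mathcal B\otimes\C$, so their $j$-th powers span
$\mathrm{Sym}^j(\mathcal B\otimes\C)$. By Proposition \ref{measure}, the measures
$(\val\beta)^j\mu$, with $\beta$ generic and $0\le j\le k$, therefore span all
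the distributions in question.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $\eta\ne0$ have order $\le k$ on $U$. Since $U$ is a finite union of open
$G$-orbits, we may assume that $\eta$ is supported on one orbit $O$. Take
$\pi:\sY\to\sX$ from Proposition \ref{resol}, and extend $\eta$ to $Y\setminus R$
by Proposition \ref{pv}. The map $Y\to X$ is proper. So push-forward of
distributions is defined, commutes with $G$, and does not change the restriction
to $U$. When $R$ is empty this proves the theorem, with the bound $k+\dim\sX$.

In general, let $\sR_1$ be the union of the resonant components whose centers
have no critical $\F$-point, and let $\sR_2$ be the union of the other resonant
components. Both are stable under $G$, hence under $\sG$. By hypothesis $R_2$ has
no critical point. Put $\sX'=\sX\setminus\pi(\sR_1)$ and $\sY'=\pi^{-1}(\sX')$.
We already have an extension of $\eta$ to $Y'\setminus R_2$. Extend it to $Y'$ by
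Theorem \ref{main1}(a), and push it forward to $X'$. No point of $X\setminus X'$
is critical, so Theorem \ref{main1}(a) extends the result to $X$. \qed

\subsection{Proof of Corollary \ref{klt}}
By Proposition \ref{measure} we may assume that there is a semi-invariant
$m$-volume form $\omega$ with $m\ge1$, since otherwise there is nothing to
extend. Suppose that the center of a resonant divisor $\sE$ contains a critical
point, and take $\sX'$ and $f$ for this point. The generic point of the center
lies in $\sX'$. It lies in $\sX'_f$ because $\ord_\sE f=0$.

The form $\omega$ has no zero on $\sU$, and $\sX'_f\setminus\sU$ has codimension
$\ge2$. So $\omega$ generates $\mathcal O(mK)$ on the normal variety $\sX'_f$,
where $K$ is the canonical class. The discrepancy of $\sE$ over $\sX'_f$ is then
$\ord_\sE(\omega)/m=-1$. But log terminal means that all discrepancies are greater
than $-1$. Hence no such $\sE$ exists, and Theorem \ref{main2} applies. \qed

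\section{Invariant distributions on embeddings of affine homogeneous spaces}
\label{sec6}

Let $\sG$ be connected and semisimple, let $\sH$ be a connected reductive
subgroup, and put $\sU=\sG/\sH$ and $\chi=1$. Then $\Lambda=0$, so generalized
invariant distributions are invariant by Lemma \ref{poly}. An \emph{embedding} is
a $\sG$-variety $\sX$ with dense open orbit $\sU$. All semi-invariant functions
are constant, and $\sX\setminus\sU$ has pure codimension one because $\sU$ is
affine. Thus (B) applies to no embedding other than $\sU$ itself.

The group $\mathsf C=\mathrm N_\sG(\sH)/\sH$ has reductive identity component. We
use Luna's criterion \cite[Corollaire 1]{Lu}: if $v$ is an $\sH$-fixed point of
an affine $\sG$-variety, then $\sG.v$ is closed if and only if
$\mathrm N_\sG(\sH).v$ is closed.

\begin{thm}\label{affine}
The following are equivalent.
\begin{itemize}
\item[(a)] The group $\mathsf C(\F)$ is compact.
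\item[(b)] No resonant divisor over any embedding has an $\F$-point.
\item[(c)] For every embedding $\sX$, every invariant distribution on $U$ extends
to an invariant distribution on $X$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (a). Put $n=\dim\sU$, $\mathfrak g=\mathrm{Lie}(\sG)$ and
$\mathfrak h=\mathrm{Lie}(\sH)$. Both groups are unimodular, so $\sU$ has a
non-zero invariant volume form $\omega$. Define an equivariant morphism
\[
  j:\sU\to\wedge^n\mathfrak g^*,\qquad
  j(u)(\xi_1,\dots,\xi_n)=\omega_u(\xi_1.u,\dots,\xi_n.u).
\]
At the base point $x_0$, the vector $j(x_0)$ spans the line
$\wedge^n(\mathfrak g/\mathfrak h)^*$, whose stabilizer is $\mathrm N_\sG(\sH)$.
An automorphism of a connected reductive group has determinant $\pm1$ on the Lie
algebra. So the stabilizer $\sH'$ of $j(x_0)$ has index at most $2$ in
$\mathrm N_\sG(\sH)$. By Luna's criterion the orbit $j(\sU)$ is closed.

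The morphism $\sU\to j(\sU)$ is a torsor under $\sH'/\sH$. On $\F$-points it is a
locally trivial fibration over its image, with the compact fiber
$(\sH'/\sH)(\F)$. This image is a union of $G$-orbits in $j(\sU)(\F)$, hence
closed. Therefore $j:U\to\wedge^n\mathfrak g^*$ is a proper map.

Suppose that a resonant divisor $\sE\subset\sY$ has an $\F$-point. It is smooth
and irreducible, so it has an $\F$-point $y$ on no other component of
$\sY\setminus\sU$. The form $\omega$ has a simple pole along $\sE$, and the
vector fields given by $\mathfrak g$ are tangent to $\sE$. Hence $j$ is regular
at $y$. Take a sequence $u_i\in U$ tending to $y$. Then $j(u_i)$ converges, so by
properness a subsequence of $(u_i)$ converges in $U$. This is absurd, and (b)
holds.

Theorem \ref{main2} shows that (b) implies (c).

Finally, suppose that $\mathsf C(\F)$ is not compact. Then $\mathsf C$ contains a
copy of $\mathbb G_m$ \cite[Theorem 3.1]{PR}. Its inverse image $\sH_1$ in $\sG$
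is connected and reductive, and has a surjective character $\nu$ with kernel
$\sH$. Let $\sH_1$ act on $\mathbb A^1$ through $\nu$. Then
$\sG\times^{\sH_1}\mathbb A^1$ is an embedding, in which $\sU$ is the complement
of the zero section. At the base point $x$ of $\sG/\sH_1$ we have $\theta_x=1$
and $\fn_x=\Hom(H_1,\C)$, and $\val\circ\nu\ne0$. By Lemma \ref{obstruct}, (c)
fails.
\end{proof}

For example, $\mathsf C$ is finite when $\sH$ contains a maximal torus of $\sG$,
or is the identity component of the fixed group of an involution. In these cases
invariant distributions extend to every embedding, whatever its singularities and
its boundary orbits.

\end{document}
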